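\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}

\title{Absolute regularity of semi-contractive GARCH-type processes:\\
a short proof with a geometric rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that nonlinear GARCH and INGARCH processes of order $(p,q)$ are absolutely regular under the drift, semi-contractive and similarity conditions of Doukhan and Neumann (2019). The proof also improves their bound $O(\rho^{\sqrt n})$ on the mixing coefficients to $O(\rho^n)$. It uses no stopping times. Its starting point is that a suitable bounded distance between two maximally coupled versions of the process is a supermartingale.
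\end{abstract}

\section{Introduction}\label{S1}

The ARCH and GARCH models of \citet{Eng82} and \citet{Bol86} describe financial returns through a hidden volatility, which is updated from its own past and from past observations. INGARCH models do the same for counts, with an intensity in place of the volatility; see \citet{FLO06}. In both cases the observation $Y_t$ has a conditional law $Q(\lambda_t)$, where
\[
\lambda_t=f(Y_{t-1},\ldots,Y_{t-p};\lambda_{t-1},\ldots,\lambda_{t-q}).
\]
The model is called semi-contractive if $f$ contracts in its last $q$ arguments. No continuity in the observations is required, so threshold models are included.

The main theorem of \citet{DN19} states that, under a drift condition and a similarity condition on $Q$, a stationary semi-contractive process $(Y_t)_t$ is absolutely regular with $\beta_n=O(\rho^{\sqrt n})$. We give a much shorter proof which yields, under the same conditions,
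\begin{equation}\label{rate}
\beta_n=O(\rho^n)\qquad\text{for some }\rho<1.
\end{equation}
Here $\beta_n$ is the supremum over $k$ of the total variation distance between the joint law of $(Y_s)_{s\le k}$ and $(Y_s)_{s\ge k+n}$ and the product of their laws. We use $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$; the definition of $\beta_n$ in \citet{DN19} differs by a factor of~2.

For count models in which $f$ contracts in all its arguments, geometric rates were obtained by \citet{Neu11} and \citet{DL16}, and without stationarity by \citet{DLN22}. In the semi-contractive case, \citet{DNT23} carried the method of \citet{DN19} over to random environments, and \citet{WZH22} applied the subgeometric bound to softplus models. Recently \citet{LZ26} proved \eqref{rate} for softplus models of order $(1,1)$ with certain infinitely divisible conditional laws having moments of all orders. We are not aware of an earlier proof of \eqref{rate} under the general conditions.

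Like Doukhan and Neumann, we run two versions of the process and couple their observations maximally at each step. They then make repeated attempts at coalescence. This requires retarded return times, exponential moments of these times, and a balance between the number and the length of the attempts, which produces the exponent $\sqrt n$. We replace all of this by following one quantity, $d_t=1-e^{-aD_t}$, where $D_t$ is a distance between the two states. For large $a$ it is a supermartingale, and it contracts strictly over $p$ steps whenever the drift function is below a given level. Above a high enough level the drift function itself contracts. The Cauchy--Schwarz inequality combines the two effects.

This last device is due to \citet[proof of Theorem~4.8]{HMS11}; see also \citet[Theorem~20.4.5]{DMPS18} and \citet{QH22}. It takes a few lines and is written out below. Our contribution is the choice of $d_t$ and the elementary Lemma~\ref{L}. The proof of \eqref{rate} quotes no result from \citet{DN19} or from the ergodic theory of Markov chains.

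Section~\ref{S2} contains the assumptions, the coupling, the distance and the statements. The proofs are collected in Section~\ref{S3}.

\section{Assumptions and main results}\label{S2}

Let $p,q\ge1$. The observations take values in a closed set $\mathsf Y\subseteq\R$, and the hidden process in a closed set $\Lambda\subseteq[0,\infty)$. With $\mathcal F_t=\sigma((Y_s,\lambda_s)\colon s\le t)$, the model is
\begin{subequations}\label{model}
\begin{align}
Y_t\mid\mathcal F_{t-1}&\sim Q(\lambda_t),\\
\lambda_t&=f(Y_{t-1},\ldots,Y_{t-p};\lambda_{t-1},\ldots,\lambda_{t-q}),
\end{align}
\end{subequations}
where $f\colon\mathsf Y^p\times\Lambda^q\to\Lambda$ is measurable. The vectors
\[
X_t=(Y_{t-1},\ldots,Y_{t-p+1};\lambda_t,\ldots,\lambda_{t-q+1})
\]
form a Markov chain on $S=\mathsf Y^{p-1}\times\Lambda^q$, whose kernel we call $K$. Points of $S$ are written $x=(y;\ell_0,\ldots,\ell_{q-1})$. The block $y$ is empty if $p=1$. We work under three conditions.

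\begin{itemize}
\item[\bf(A1)] (\emph{Geometric drift condition})\\
For some measurable $V\colon S\to[0,\infty)$ with $V(x)\ge\max_j\ell_j$, some $\kappa\in(0,1)$ and some $a_0\in(0,\infty)$,
\[
KV\le\kappa V+a_0.
\]
\item[\bf(A2)] (\emph{Semi-contractive condition})\\
For some $c_1,\ldots,c_q\ge0$ with $c:=c_1+\cdots+c_q<1$,
\[
|f(y;z)-f(y;z')|\le\sum_{i=1}^q c_i|z_i-z_i'|\qquad(y\in\mathsf Y^p,\ z,z'\in\Lambda^q).
\]
\item[\bf(A3)] (\emph{Similarity condition})\\
For some $\delta\in(0,\infty)$,
\[
\TV(Q(\lambda),Q(\lambda'))\le1-e^{-\delta|\lambda-\lambda'|}\qquad(\lambda,\lambda'\in\Lambda).
\]
\end{itemize}

\begin{rem}
These are the conditions of \citet{DN19}, except that $V$ may be more general. They take $V(x)=\sum_i a_iy_i+\sum_j b_j\ell_j$ with positive coefficients for counts, and the same function with $y_i^2$ in place of $y_i$ for GARCH models, where $\lambda_t$ is the conditional variance. Dividing $V$ and $a_0$ by $\min_jb_j$ gives our normalization. We put the squares into $V$ rather than into $X_t$, so that $(X_t)_t$ is Markov for asymmetric $f$ as well. For Theorem~\ref{T} it is enough that the drift inequality hold almost everywhere under the stationary law, since both chains in its proof have this law at all times.
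\end{rem}

\subsection{The coupling}\label{SS1}

Start from a pair $(X_0,X_0')$ with any law on $S\times S$. Let $\mathcal G_t$ be generated by this pair and by $(Y_s,Y_s')$, $0\le s<t$, and write $\P_t$ and $\E_t$ for conditional probability and expectation given $\mathcal G_t$. The states $X_t$ and $X_t'$ are $\mathcal G_t$-measurable. Given $\mathcal G_t$, draw $(Y_t,Y_t')$ from the maximal coupling of $Q(\lambda_t)$ and $Q(\lambda_t')$: the common part $Q(\lambda_t)\wedge Q(\lambda_t')$ is placed on the diagonal, and the two remainders are coupled independently. This depends measurably on $(\lambda_t,\lambda_t')$ because $Q$ is continuous in total variation. Then update both states by means of $f$.

Each version obeys \eqref{model}, and (A3) gives
\begin{equation}\label{hit}
\P_t(Y_t=Y_t')\ge e^{-\delta|\lambda_t-\lambda_t'|}.
\end{equation}
Put $W_t=V(X_t)+V(X_t')$ and $b=2a_0/(1-\kappa)$. Iterating (A1) gives
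\begin{equation}\label{drift}
\E_tW_{t+k}\le\kappa^kW_t+b\qquad(k\ge0).
\end{equation}

\subsection{A first look at a single coupling step}\label{SS2}

The idea is most visible for $p=q=1$, with $D_t=|\lambda_t-\lambda_t'|$. The observations agree with conditional probability at least $e^{-\delta D_t}$, and then $D_{t+1}\le cD_t$. If they disagree, (A2) says nothing about $D_{t+1}$. But we can discard that event when bounding $e^{-aD_{t+1}}$ from below:
\[
\E_te^{-aD_{t+1}}\ge e^{-(\delta+ac)D_t}.
\]
For large $a$ we have $\delta+ac<a$, so $1-e^{-aD_t}$ is a supermartingale.

For general orders, fix $\theta\in(0,1)$ with $\theta^q\ge c$, and set $a=2\delta/(1-\theta)$ and $\alpha=(1+\theta)/2<1$. Then $\delta\le a$ and $\delta+a\theta=\alpha a$. Define
\[
D(x,x')=\begin{cases}\displaystyle\max_{0\le j<q}\theta^j|\ell_j-\ell_j'|&\text{if }y=y',\\ \infty&\text{if }y\ne y',\end{cases}
\qquad\qquad d(x,x')=1-e^{-aD(x,x')},
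\]
and write $D_t=D(X_t,X_t')$ and $d_t=d(X_t,X_t')$. A metric that is discrete in the observations already appears in a remark of \citet{DN19} on the Feller property. Since $V(x)\ge\max_j\ell_j$,
\begin{equation}\label{compare}
|\lambda_t-\lambda_t'|\le\min\{D_t,W_t\},\qquad\text{and}\qquad D_t\le W_t\ \text{ if }D_t<\infty.
\end{equation}

\subsection{Main results}\label{SS3}

The following lemma is the only place where (A2) enters.

\begin{lem}\label{L}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] $\E_td_{t+1}\le d_t$ for all $t\ge0$.
\item[(ii)] For each $R>0$ there is $\gamma\in(0,1)$ such that $\E_td_{t+p}\le\gamma d_t$ on $\{W_t\le R\}$, for all $t\ge0$ and all initial laws.
\end{itemize}
\end{lem}

The drift turns this local contraction into a global one.

\begin{prop}\label{P}
Assume (A1)--(A3). There are $C_0<\infty$ and $\rho\in(0,1)$ such that, for all initial laws and all $n\ge0$,
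\begin{equation}\label{decay}
\P(Y_n\ne Y_n')\le\E d_n\le C_0\,\rho^n\,(1+\E W_0).
\end{equation}
If the laws of $X_0$ and $X_0'$ are both stationary for $K$, then $\E W_0\le b$.
\end{prop}

The next statement is known from \citet{DN19}. It shows that a stationary version exists, and is not otherwise needed for the theorem.

\begin{cor}\label{C}
Under (A1)--(A3), the kernel $K$ has exactly one stationary distribution.
\end{cor}

Since $\rho^n\le\rho^{\sqrt n}$, our main result contains Theorem~2.1 of \citet{DN19}.

\begin{thm}\label{T}
Assume (A1)--(A3), and let $((Y_t,\lambda_t))_t$ be a stationary solution of \eqref{model}. Then $(Y_t)_t$ is absolutely regular, and there are $C<\infty$ and $\rho\in(0,1)$ such that
\[
\beta_n\le C\rho^n\qquad\text{for all }n\ge1.
\]
\end{thm}

\begin{rem}
Doukhan and Neumann expected their result to extend to time-dependent functions $f_t$. It does, with the geometric rate, if (A1) and (A2) hold at all times with the same $V$ and the same constants, and $\E V(X_0)<\infty$. Indeed, the proofs of Lemma~\ref{L} and of \eqref{decay} do not use homogeneity in time. In the proof of Theorem~\ref{T}, start the coupling at an arbitrary time $k$, with $X_k'$ an independent copy of $X_k$. Then $\E W_k\le2\E V(X_0)+b$ by the drift condition, so the resulting bound is uniform in $k$.
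\end{rem}

\subsection{An application in statistics}\label{SS4}

The better rate weakens the moment condition in the functional central limit theorem. By \citet{DMR94}, a centered stationary sequence $(Z_t)_t$ with geometrically decaying strong mixing coefficients satisfies this theorem if $\E[Z_0^2\ln(|Z_0|\vee1)]<\infty$. Theorem~\ref{T} makes this applicable to centered functions $Z_t=g(Y_t)$. The rate $\rho^{\sqrt n}$ leads to the same condition with the logarithm squared.

\section{Proofs}\label{S3}

\begin{proof}[Proof of Lemma~\ref{L}]
(i) If $D_t=\infty$, then $d_t=1$ and there is nothing to prove. Let $D_t<\infty$. On $\{Y_t=Y_t'\}$, the values $\lambda_{t+1}$ and $\lambda_{t+1}'$ are computed from the same $p$ observations, so (A2) gives
\[
|\lambda_{t+1}-\lambda_{t+1}'|\le\sum_{i=1}^qc_i\theta^{1-i}D_t\le c\,\theta^{1-q}D_t\le\theta D_t.
\]
The other hidden coordinates move back one place and gain a factor $\theta$. Hence $D_{t+1}\le\theta D_t$ on this event, and by \eqref{hit} and \eqref{compare},
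\begin{equation}\label{step}
\E_td_{t+1}\le1-e^{-\delta D_t}e^{-a\theta D_t}=1-e^{-\alpha aD_t}\le d_t.
\end{equation}

(ii) Let $W_t\le R$. Suppose first that $D_t<\infty$, so that $D_t\le R$. The ratio $(1-e^{-\alpha u})/(1-e^{-u})$ is continuous and less than 1 on $(0,aR]$, and it tends to $\alpha$ as $u\to0$. It is therefore bounded there by some $\gamma_1<1$. By (i) and \eqref{step},
\[
\E_td_{t+p}\le\E_td_{t+1}\le\gamma_1d_t.
\]

Suppose now that $D_t=\infty$. Then $d_t=1$, so it suffices to bound $\E_te^{-aD_{t+p}}$ away from zero. By \eqref{drift}, $\E_tW_{t+k}\le R+b$ for all $k\ge0$. If $A$ is an event with $\P_t(A)\ge u>0$, Jensen's inequality for the conditional law given $A$ yields
\begin{equation}\label{jensen}
\E_t\big[\one_Ae^{-aW_{t+k}}\big]\ge u\,e^{-a(R+b)/u}=:\varphi(u)>0.
\end{equation}
Define constants $u_0=1$, $u_{k+1}=\varphi(u_k)$, and events $A_k=\{Y_s=Y_s'\text{ for }t\le s<t+k\}\in\mathcal G_{t+k}$. Then $\P_t(A_k)\ge u_k$ by induction: $A_0$ is the sure event, and \eqref{hit}, \eqref{compare} and \eqref{jensen} give
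\[
\P_t(A_{k+1})\ge\E_t\big[\one_{A_k}e^{-aW_{t+k}}\big]\ge u_{k+1}.
\]
On $A_p$ the observation blocks of $X_{t+p}$ and $X_{t+p}'$ agree, so $D_{t+p}\le W_{t+p}$. One more use of \eqref{jensen} gives $\E_te^{-aD_{t+p}}\ge u_{p+1}$. Thus (ii) holds with $\gamma=\max\{\gamma_1,1-u_{p+1}\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
The first inequality in \eqref{decay} follows from \eqref{hit}, as $\delta|\lambda_n-\lambda_n'|\le aD_n$. For the second we use the weighting of \citet{HMS11}. Fix $R$ with $\kappa R+b<R$, take $\gamma$ from Lemma~\ref{L}, and choose $M\ge1$ with $\gamma(M+b)<M$. The function
\[
h(w)=\frac{M+\kappa w+b}{M+w}
\]
decreases on $[0,\infty)$, and $r:=\max\{\gamma h(0),h(R)\}^{1/2}<1$. Put $U_t=M+W_t$, so that $\E_tU_{t+p}\le h(W_t)U_t$ by \eqref{drift}. The Cauchy--Schwarz inequality and the two parts of the lemma give
\[
\Big(\E_t\sqrt{d_{t+p}U_{t+p}}\Big)^2\le\E_td_{t+p}\cdot\E_tU_{t+p}\le
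\begin{cases}\gamma h(0)\,d_tU_t&\text{if }W_t\le R,\\ h(R)\,d_tU_t&\text{if }W_t>R.\end{cases}
\]
So $\E\sqrt{d_tU_t}$ shrinks by at least the factor $r$ every $p$ steps. With $k=\lfloor n/p\rfloor$, part (i) of the lemma and $d_t\le1\le U_t$ now yield
\[
\E d_n\le\E d_{kp}\le\E\sqrt{d_{kp}U_{kp}}\le r^k\,(M+\E W_0).
\]
This proves \eqref{decay} with $\rho=r^{1/p}$ and $C_0=M/r$.

The last assertion follows by a standard truncation. If $\pi$ is stationary and $N>0$, then (A1) gives
\[
\int(V\wedge N)\,\mathrm d\pi=\int K^n(V\wedge N)\,\mathrm d\pi\le\int\big((\kappa^nV+b/2)\wedge N\big)\,\mathrm d\pi.
\]
Letting $n\to\infty$ and then $N\to\infty$, we get $\int V\,\mathrm d\pi\le b/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
We follow the limit construction of \citet{DN19}. Let $g\colon S\to\R$ be bounded and Lipschitz for the Euclidean norm. Then $|g(x)-g(x')|\le L\,d(x,x')$ for some $L$. By Lemma~\ref{L}(i), $Kg$ satisfies the same inequality.

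Take $X_0=x$ fixed and $X_0'\sim K(x,\cdot)$. Then $\E W_0<\infty$, and $X_n'$ has the law of $X_{n+1}$. Using regular conditional distributions, we can therefore build a sequence $(\zeta_n)_n$ in which each pair $(\zeta_n,\zeta_{n+1})$ has the law of $(X_n,X_n')$. By \eqref{decay}, $\sum_nd(\zeta_n,\zeta_{n+1})<\infty$ almost surely. So the observation block of $\zeta_n$ is eventually constant and the hidden block converges. That is, $d(\zeta_n,\zeta)\to0$ almost surely for some random $\zeta\in S$. For every $g$ as above,
\[
\E Kg(\zeta)=\lim_n\E Kg(\zeta_n)=\lim_n\E g(\zeta_{n+1})=\E g(\zeta),
\]
so the law of $\zeta$ is stationary.

If $\pi$ and $\pi'$ are both stationary, start the coupling from $\pi\otimes\pi'$. Proposition~\ref{P} gives $|\int g\,\mathrm d\pi-\int g\,\mathrm d\pi'|\le L\,\E d_n\to0$. Hence $\pi=\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
We may take the stationary solution to be two-sided. Let $\xi=(Y_s)_{s<0}$ and $X_0$ have their stationary joint law. Let $X_0'$ be a copy of $X_0$ independent of $(\xi,X_0)$, and run the coupling from $(X_0,X_0')$ with fresh randomness. Given $(\xi,X_0,X_0')$, each version evolves according to \eqref{model} from its own initial state. Hence $(\xi,(Y_s)_{s\ge n})$ has the stationary joint law, while $(\xi,(Y_s')_{s\ge n})$ has the product of the same two marginals. By Proposition~\ref{P}, for every $n\ge0$,
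\[
\beta_{n+1}\le\P(Y_s\ne Y_s'\text{ for some }s\ge n)\le\sum_{s\ge n}\P(Y_s\ne Y_s')\le\frac{C_0(1+b)}{1-\rho}\,\rho^n.\qedhere
\]
\end{proof}

\end{document}
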